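\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\rad}{\mathrm{rad}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title[Malle's conjecture for Heisenberg groups]{Power savings and a secondary term in Malle's conjecture for Heisenberg groups}
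\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every power $q$ of $2$, we count Galois extensions of $\Q$ whose group is the Heisenberg group over $\F_q$, ordered by discriminant, with an explicit leading constant and an explicit power saving. The case $q=4$ sharpens and proves a conjecture of Miller and Santens. Under the Lindel\"of hypothesis for real Dirichlet characters, the exponent of the error is $3/4$ of the main exponent for every $q$. For $q=2$ we prove unconditionally that this is the exact exponent: the number of Galois octic $D_4$-fields has a negative secondary term of order $X^{3/16}\log X$.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $N(G,X)$ count the Galois extensions of $\Q$ with group $G$ and absolute discriminant at most $X$. Malle \cite{Mal} predicted the order of growth of $N(G,X)$, and Loughran and Santens \cite{LS} predicted the leading constant. Miller and Santens \cite{MS} made this prediction explicit for the group $\Heis_q$ of upper unitriangular $3\times3$ matrices over $\F_q$, where $q=2^n$. For $q=4$ they found that a Brauer--Manin obstruction splits the constant into two Euler products \cite[Conj.\ 1.1]{MS}. Their counting statements are conditional on \cite{LS}. We prove their formula, together with all lower powers of the logarithm and a power saving.

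\begin{theorem}\label{thm:four}
There is a polynomial $P$ of degree $8$ such that
\[
N(\Heis_4,X)=X^{1/32}P(\log X)+O_\eps(X^{3/104+\eps}).
\]
Its leading coefficient is $\frac12(C_0+C_\beta)$, where
\begin{align*}
C_0&=\frac{313+54\cdot2^{1/4}+54\cdot2^{1/2}+9\cdot2^{3/4}}{2^{71}\cdot3^4\cdot5}
\prod_{p>2}\Big(1+\frac9p+\frac9{p^{3/2}}\Big)\Big(1-\frac1p\Big)^9,\\
C_\beta&=\frac{247+30\cdot2^{1/4}+36\cdot2^{1/2}-3\cdot2^{3/4}}{2^{71}\cdot3^3\cdot5}
\prod_{p>2}\Big(1+\frac9p+\frac3{p^{3/2}}\Big)\Big(1-\frac1p\Big)^9.
\end{align*}
\end{theorem}

The closest earlier results are the following.
\begin{itemize}
\item Shankar and Varma \cite{SV} obtained the leading term for $\Heis_2\simeq D_4$. Other counts of Heisenberg and nilpotent extensions appear in \cite{FK,HZ,KP}.
\item Alberts and Bucur \cite{AB} proved that $N(D_4,X)=X^{1/4}P(\log X)+O(X^{61/274+\eps})$ with $P$ quadratic. Under a Lindel\"of-type hypothesis for Hecke $L$-functions, they obtained an expansion with some power saving for every group of nilpotency class $2$. That theorem leaves the degree and the leading coefficient of the polynomial undetermined. Its hypothesis follows from the zero-free half-plane in the recent preprint \cite{LiuH}.
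\end{itemize}
As anticipated in \cite{MS}, the strategy of Alberts and Bucur is suited to the problem, and we adopt it. One continues a multiple Dirichlet series along each of several abelian normal subgroups and then takes a convex hull. We add three ingredients: a moment estimate that replaces their hypothesis, a computation of the top residue, and, for $D_4$, a continuation beyond this convex hull.

\subsection{Heisenberg groups in characteristic $2$}

For $\frac12\le\theta<1$, let $\mathrm L(\theta)$ be the assertion that
\[
\tfrac{s-1}{s+1}L(s,\chi)\ll_\eps\big(\ff(\chi)(1+|s|)\big)^\eps\qquad(\Re s>\theta)
\]
for all primitive real Dirichlet characters $\chi$, locally uniformly in $\Re s$. Here $\ff(\chi)$ is the conductor. The assertion holds if these $L$-functions have no zeros in $\Re s>\theta$. Inertial events $\Sigma$ and the Brauer transforms $\widehat\tau_v$ are defined in \S\ref{sec:notation}.

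\begin{theorem}\label{thm:heis}
Let $q=2^n$ and $Y=X^{2/q^3}$, and let $\Sigma$ be an inertial event. There is a polynomial $P_\Sigma$ of degree at most $3q-4$ such that
\[
N(\Heis_q,X;\Sigma)=YP_\Sigma(\log Y)+O(Y^{1-\delta+\eps}),
\]
and the following statements hold.
\begin{enumerate}
\item One may take $\delta=\frac14$ if $q=2$, and $\delta=\frac{3}{(q-1)(3q+1)}$ if $q\ge4$.
\item If $\mathrm L(\theta)$ holds, one may take $\delta=\frac{1-\theta}2$ for every $q$.
\item The coefficient of $P_\Sigma$ in degree $3q-4$ is
\[
\frac1{|\Aut(\Heis_q)|\,(3q-4)!}\sum_b\widehat\tau_\infty(b)\prod_p\Big(1-\frac1p\Big)^{3q-3}\widehat\tau_p(b;\Sigma),
\]
where $b$ runs over the $\F_2$-bilinear forms $\F_q\times\F_q\to\F_2$. If $\Sigma$ imposes no condition, then every summand is positive.
\end{enumerate}
\end{theorem}

The hypothesis $\mathrm L(7/8)$ follows from the preprint \cite{OAI}. The hypothesis $\mathrm L(1/2)$ follows from the Riemann hypothesis for Dirichlet $L$-functions, a proof of which has been announced by Alp\"oge \cite{Alp}; see also \cite{LiuG}. Granting this, $\delta=\frac14$ for all $q$, and the error in Theorem \ref{thm:four} becomes $O(X^{3/128+\eps})$. None of our proofs uses these preprints.

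The positivity in (3) gives an unconditional and stronger form of the failure of independence of local events in \cite[Cor.\ 1.4 and Thm.\ 2.3(2)]{MS}.

\begin{corollary}\label{cor:cov}
Let $q\ge4$ and let $p_1\ne p_2$ be any odd primes. Among Galois $\Heis_q$-fields ordered by discriminant, ramification at $p_1$ and ramification at $p_2$ have strictly positive limiting covariance. In particular, almost-everywhere independence of local events fails.
\end{corollary}

For $q=2$ we pass the exponent $3/4$, and thereby show that $\delta=\frac14$ is optimal.

\begin{theorem}\label{thm:D4}
There are a quadratic polynomial $P$ and constants $c_1<0$, $c_0\in\R$ and $\delta'>0$ such that
\[
N(D_4,X)=X^{1/4}P(\log X)+X^{3/16}(c_1\log X+c_0)+O(X^{3/16-\delta'}).
\]
The constant $c_1$ is the Euler product \eqref{eq:c1}.
\end{theorem}

The product of local masses does not predict this term. Indeed, the first pole of $\prod_{p}(1+3p^{-s}+p^{-3s/2})$ to the left of $s=1$ is at $s=2/3$, which corresponds to $X^{1/6}$. Our term comes instead from the polar line $s+w=3/2$ of the double Dirichlet series of Goldfeld and Hoffstein \cite{GH}; compare \cite{DGH,DW}. For $q\ge4$ we have not proved that $\delta=\frac14$ is optimal, even under the Riemann hypothesis.

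\subsection{Two-step nilpotent groups}

An explicit power saving also holds for the wider class of groups studied in \cite{MS}.

\begin{theorem}\label{thm:general}
Let $G$ be a finite group of nilpotency class $2$ and exponent $4$, with $b(G)$ conjugacy classes of involutions. Put $Y=X^{2/|G|}$. There is a nonzero polynomial $P$ of degree less than $b(G)$ such that
\[
N(G,X)=YP(\log Y)+O(Y^{1-1/|G|+\eps}).
\]
\end{theorem}

\subsection{Outline of the paper}

In Section \ref{sec:derive} we deduce Theorem \ref{thm:four} and Corollary \ref{cor:cov} from Theorem \ref{thm:heis}. In Section \ref{sec:general} we continue the generating series and prove Theorem \ref{thm:general}. In Section \ref{sec:heis} we prove Theorem \ref{thm:heis}. In Section \ref{sec:D4} we prove Theorem \ref{thm:D4}, assuming a mean value estimate that is established in Section \ref{sec:key}.

\subsection{Notation}\label{sec:notation}

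We write $\Gamma_k$ for the absolute Galois group of $k$. For a finite $\F_2$-vector space $U$, put $\HH(U)=\Hom(\Gamma_\Q,U)$ and $\HH_v(U)=\Hom(\Gamma_{\Q_v},U)$. We omit $U$ when $U=\F_2$. The Hilbert symbol gives a perfect pairing $(\ ,\ )_v:\HH_v(U)\times\HH_v(U^\vee)\to\{\pm1\}$. The group $\HH$ is written additively and is identified with the set of primitive real Dirichlet characters, including the trivial one. Thus $\chi(p)\in\{0,\pm1\}$.

We write $\sigma=\Re s$, and similarly with subscripts. For $T\ge1$ put
\[
L^*(s,\chi)=\frac{s-1}{s+1}L(s,\chi),\qquad \|f\|_{r,T}=\Big(\frac1T\int_{-T}^T|f(t)|^r\,dt\Big)^{1/r}.
\]
Implied constants may depend on $G$, $\Sigma$ and $\eps$, and are locally uniform in the real parts of all complex variables.

For $\varphi:\Gamma_{\Q_p}\to G$ let $H_p(\varphi)=|\disc(\varphi)|^{2/|G|}$, where $|\disc(\varphi)|$ is the norm of the discriminant of the associated Galois $G$-algebra. Put $H_\infty=1$ and $H=\prod_pH_p$. An \emph{inertial event} $\Sigma$ consists of a finite set $S\ni2$ of primes and conjugation invariant sets $\Sigma_p\subseteq\Hom(\Gamma_{\Q_p},G)$ for $p\in S$, such that membership in $\Sigma_p$ depends only on the restriction to inertia. At the other places $\Sigma_v$ is the full set. We let $N(G,X;\Sigma)$ be $|\Aut(G)|^{-1}$ times the number of surjections $\Gamma_\Q\to G$ that satisfy $\Sigma$ and have absolute discriminant at most $X$.

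\textbf{Brauer transforms.} We identify $\Heis_q$ with $\F_q^3$, with product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$. For a bilinear form $b$ put
\[
\widehat\tau_v(b;\Sigma)=q^{-3}\sum_{\varphi=(x,y,z)\in\Sigma_v}H_v(\varphi)^{-1}\exp\big(2\pi i\,\mathrm{inv}_v\,b(x\cup y)\big).
\]
We drop $\Sigma$ if it imposes no condition. In that case $\widehat\tau_v(b)$ is the Brauer transform of the class attached to $b$ in \cite[Lem.\ 4.4]{MS}.

\section{Derivation of Theorem \ref{thm:four} and Corollary \ref{cor:cov}}\label{sec:derive}

Let $N_b$ be the number of $(x,y)\in(\F_q^\times)^2$ such that $b(\lambda x,y)=b(x,\lambda y)$ for all $\lambda\in\F_q$. By \cite[Cor.\ 4.10 and Cor.\ 5.2]{MS},
\begin{equation}\label{eq:tau}
\widehat\tau_\infty(b)=\frac{2q-1}{q^2},\qquad\widehat\tau_p(b)=1+\frac{3(q-1)}p+\frac{N_b}{p^{3/2}}\quad(p>2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:four}]
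Apply Theorem \ref{thm:heis} with $q=4$, so that $Y=X^{1/32}$ and $\delta=1/13$. Four of the sixteen forms $b$ give the trivial Brauer class and have $N_b=9$. The other twelve have $N_b=3$ \cite[Thm.\ 1.3(2) and Lem.\ 4.11]{MS}. By \cite[Cor.\ 5.6]{MS}, the corresponding values of $16\,\widehat\tau_2(b)$ are the numerators in $C_0$ and $C_\beta$. Since $|\Aut(\Heis_4)|=2^{10}3^2$, the remaining factor is
\[
\frac{4}{2^{10}3^2\cdot8!\cdot32^8}\cdot\frac7{16}\cdot\frac1{2^9}\cdot\frac1{16}=\frac12\cdot\frac1{2^{71}\cdot3^4\cdot5}
\]
for the first four forms, and three times as much for the other twelve.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cov}]
Let $w_b>0$ be the summands in Theorem \ref{thm:heis}(3) without local conditions, scaled to have sum $1$. Requiring $p_i$ to be unramified replaces $\widehat\tau_{p_i}(b)$ by $1$. With $e_i(b)=1/\widehat\tau_{p_i}(b)$, the covariance is therefore
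\[
\frac12\sum_{b,b'}w_bw_{b'}\big(e_1(b)-e_1(b')\big)\big(e_2(b)-e_2(b')\big).
\]
By \eqref{eq:tau} each term is nonnegative, and it is positive when $N_b\ne N_{b'}$. Now $N_0=(q-1)^2$, and $N_b=(q-1)^2$ forces $b(x,y)=b(1,xy)$. Only $q$ of the $q^n$ forms have this shape, so $N_b$ is not constant when $n\ge2$.
\end{proof}

\section{Two-step nilpotent groups}\label{sec:general}

Let $G$ have class $2$ and exponent $4$. Its Frattini subgroup $W$ is central and elementary abelian \cite[Lem.\ 6.6]{MS}. Put $V=G/W$, and let $Q:V\to W$ and $\langle\ ,\ \rangle:V\times V\to W$ be induced by squares and commutators. Let $C=\{u\in V\setminus0:Q(u)=0\}$. Put $e(u)=1$ if $Q(u)=0$, and $e(u)=3/2$ otherwise. Fix an inertial event $\Sigma$.

\subsection{The generating series}

Let $\bs=(s_u)_{u\in V}$. We give each $\varphi:\Gamma_{\Q_v}\to G$ a weight. It is $1$ at $\infty$, and $1_{\Sigma_p}(\varphi)H_p(\varphi)^{-s_0}$ at $p\in S$. At $p\notin S$ it is $H_p(\varphi)^{-s_u}$, where $u\in V$ is the image of a generator of tame inertia. The weight of a global homomorphism is the product of its local weights.

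Let $D(\bs)$ be the total weight of the surjections $\Gamma_\Q\to G$. With $\one=(1,\dots,1)$, the series $D(s):=D(s\one)$ is the sum of $H(\varphi)^{-s}$ over the surjections satisfying $\Sigma$. For $\psi\in\HH_v(V)$, let $m_v(\psi)$ be $|W|^{-1}$ times the total weight of the lifts of $\psi$ to $G$.

\begin{lemma}\label{lem:param}
Let $\mu(U,V)$ be the M\"obius function of the lattice of subspaces of $V$. If all $\sigma_u>1$, then
\[
D(\bs)=\sum_{U\subseteq V}\mu(U,V)D_U(\bs),\qquad D_U(\bs):=\sum_{\psi\in\HH(U)}\prod_vm_v(\psi).
\]
If $p\notin S$ and $\psi$ sends tame inertia and Frobenius generators to $u$ and $f$, then
\begin{equation}\label{eq:mp}
m_p(\psi)=\begin{cases}1+(|W|-1)p^{-s_0}&\text{if }u=0,\\
|W|\,p^{-e(u)s_u}&\text{if }u\ne0\text{ and }\langle f,u\rangle=\frac{p-1}2Q(u),\\
0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The tame relation $[\tilde f,\tilde u]=\tilde u^{p-1}$ gives \eqref{eq:mp}, and absolute convergence follows. A homomorphism to $G$ is surjective if and only if its projection to $V$ is. It therefore suffices to show that the lifts of a given $\psi\in\HH(V)$ have total weight $\prod_vm_v(\psi)$.

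If there is no lift, then some $m_v(\psi)$ vanishes, by the Hasse principle for $H^2(\Q,\F_2)$. Otherwise $m_\infty(\psi)=1$, and the global and local lifts are torsors under $\HH(W)$ and $\HH_p(W)$. The weights are invariant under the unramified subgroup $\HH_p^{\rm ur}(W)$, which has order $|W|$. The claim follows because $\HH(W)\to\bigoplus_p\HH_p(W)/\HH_p^{\rm ur}(W)$ is an isomorphism.
\end{proof}

We use Poisson summation in the following standard form; compare \cite{AO}.

\begin{lemma}\label{lem:poisson}
Let $A$ be a finite $\F_2$-vector space. Let $f_v:\HH_v(A)\to\C$ satisfy $\sum_p\sup|f_p-1_{\rm ur}|<\infty$, and put $\widehat f_v(h)=|A|^{-1}\sum_xf_v(x)(x,h)_v$. Then
\[
\sum_{x\in\HH(A)}\prod_vf_v(x)=\sum_{h\in\HH(A^\vee)}\prod_v\widehat f_v(h).
\]
\end{lemma}

\begin{proof}
For odd $p$ the transform of $1_{\rm ur}$ is $1_{\rm ur}$. By dominated convergence we may thus assume that $f_p=1_{\rm ur}$ outside a finite set $S'\ni2,\infty$. The $S'$-units modulo squares form a subgroup of order $2^{|S'|}$ in $\prod_{v\in S'}\HH_v$, which has order $4^{|S'|}$. By Hilbert reciprocity this subgroup is its own annihilator. Tensor with $A$ and apply Poisson summation for finite groups.
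\end{proof}

Let $U=A\oplus B$ with $Q(A)=0$, and let $\widehat m_v(h,y)$ be the transform of $x\mapsto m_v(x+y)$. Then
\begin{equation}\label{eq:poisson}
D_U(\bs)=\sum_{y\in\HH(B)}\sum_{h\in\HH(A^\vee)}\prod_v\widehat m_v(h,y).
\end{equation}
For $a\in A\setminus0$ and $\lambda\in W^\vee$, put $\chi_{a,\lambda}=h(a)+\lambda\langle a,y\rangle\in\HH$. Suppose that $p\notin S$ and that $y$ is unramified at $p$. Since $\langle A,A\rangle=0$, formula \eqref{eq:mp} shows that $\widehat m_p(h,y)=0$ if $h$ is ramified, and that otherwise
\begin{equation}\label{eq:mhat}
\widehat m_p(h,y)=1+(|W|-1)p^{-s_0}+\sum_{a,\lambda}\chi_{a,\lambda}(p)p^{-s_a}.
\end{equation}
If $y$ is ramified at $p\notin S$, then $\widehat m_p(h,y)\ll p^{-\nu}$, where $\nu=\min_{u\in U\setminus A}e(u)\sigma_u$. Let $\rad(y)$ be the product of these ramified primes. We obtain
\begin{equation}\label{eq:factor}
\prod_v\widehat m_v(h,y)=\zeta(s_0)^{|W|-1}\,\mathcal R(h,y;\bs)\prod_{a,\lambda}L(s_a,\chi_{a,\lambda}),
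\end{equation}
where $\mathcal R$ is holomorphic and $O(\rad(y)^{-\nu+\eps})$ as long as $\sigma_a>1/2$ for all $a\in A$.

\subsection{Analytic lemmas}

\begin{lemma}\label{lem:moment}
For $r\ge2$ and $c>0$, put $M_{r,c}(s)=\sum_{\chi\in\HH}\ff(\chi)^{-1-c}|L^*(s,\chi)|^r$. If $\sigma>1-1/r$, then
\[
\|M_{r,c}(\sigma+it)\|_{2,T}\ll_{r,c}T^\eps.
\]
\end{lemma}

\begin{proof}
Heath-Brown's large sieve \cite[Cor.\ 2]{HB} states that
\begin{equation}\label{eq:HB}
\sum_{\ff(\chi)\le R}\Big|\sum_{n\le N}\alpha_n\chi(n)\Big|^2\ll(RN)^\eps(R+N)\sum_{n_1n_2=\square}|\alpha_{n_1}\alpha_{n_2}|.
\end{equation}
Write $m=m_0l^2$ with $m_0$ squarefree, and apply the dual of \eqref{eq:HB} for each $l$. For $|\beta_\chi|\le1$ this gives
\begin{equation}\label{eq:HBdual}
\sum_{m\le N}\Big|\sum_{\ff(\chi)\le R}\beta_\chi\chi(m)\Big|^2\ll(RN)^\eps(NR+N^{1/2}R^2).
\end{equation}

\emph{Step 1.} Let $|\alpha_n|\le1$ and $\mathcal G(t)=\sum_{\ff(\chi)\le R}|\sum_{N\le n<2N}\alpha_n\chi(n)n^{-it}|^2$. We claim that
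\begin{equation}\label{eq:hybrid}
\|\mathcal G\|_{2,T}\ll(RN)^{1+\eps}\big(1+N/\sqrt{RT}\big).
\end{equation}
If $N\le R$, this follows pointwise from \eqref{eq:HB}. If $N>R$, expand the square, and let $\mathcal G_g$ be the contribution of the pairs $(gn,gn')$ with $(n,n')=1$. Put $N_g=2N/g$. The frequencies $\log(n'/n)$ are spaced $\gg N_g^{-2}$ apart. Hence the mean value theorem \cite{MV}, the divisor bound and \eqref{eq:HBdual} with $m=nn'$ give
\[
\|\mathcal G_g\|_{2,T}^2\ll(RN)^\eps(1+N_g^2/T)(N_g^2R+N_gR^2).
\]
Taking square roots and summing over $g\le2N$ proves \eqref{eq:hybrid}, because $R<N$.

\emph{Step 2.} Let $\frac12\le\sigma\le1$, $\ff(\chi)\le R$ and $|t|\le T$. Split both sums in the approximate functional equation \cite[Thm.\ 5.3]{IK} into dyadic blocks, and remove their smooth weights by Mellin inversion. Up to a factor $(RT)^\eps$ and a bounded term, $|L^*(\sigma+it,\chi)|$ is then bounded by an average of sums $N^{-1/2}|\sum_{N\le n<2N}\alpha_n\chi(n)n^{-it}|$. Here $N\ll(RT)^{1/2+\eps}$, and neither the average nor the bounded coefficients $\alpha_n$ depend on $\chi$ or $t$. Put
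\[
I(\chi,t)=1+\int_{1/2}^1\int_\R|L^*(x+it+it',\chi)|^2e^{-|t'|}\,dt'\,dx.
\]
Then \eqref{eq:hybrid} and Minkowski's inequality give $\|\sum_{\ff(\chi)\le R}I(\chi,t)\|_{2,T}\ll R(RT)^\eps$.

\emph{Step 3.} Fix a small $c'>0$. By subharmonicity, $L^*(z+it,\chi)e^{z^2}\ll I(\chi,t)^{1/2}$ on the line $\Re z=\frac12+c'$. The same function is $O(1)$ on $\Re z=1+c'$. The three lines theorem gives $|L^*(\sigma+it,\chi)|^r\ll I(\chi,t)$ for $\sigma\ge1-1/r+c'$. Summing Step 2 over dyadic $R$ finishes the proof.
\end{proof}

The \emph{tube} over $\Omega\subseteq\R^m$ is $\Omega+i\R^m$. The next lemma is Bochner's tube theorem with mean values attached.

\begin{lemma}\label{lem:tube}
Let $\Omega$ be open and connected. Let $f$ be holomorphic and of polynomial growth on the tube over $\Omega$, with values in a finite-dimensional Hilbert space. Then $f$ extends, with polynomial growth, to the tube over the convex hull of $\Omega$.

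Let $r\ge1$ and let $x_1,\dots,x_k$ lie in the hull. Suppose that $\|f(\bs+it\one)\|_{r,T}\le M_j(1+|\bs|)^c$ whenever $\Re\bs=x_j$. If $\Re\bs=\sum\theta_jx_j$ is a convex combination, then
\[
\|f(\bs+it\one)\|_{r,T}\ll(1+|\bs|)^c\prod_jM_j^{\theta_j},
\]
with an implied constant depending only on $c$ and the $x_j$.
\end{lemma}

\begin{proof}
The extension exists by Bochner's theorem \cite[Thm.\ 2.5.10]{Hor}. A scalar function $f$ that omits a value $z$ still omits it after extension, as one sees by extending $1/(f-z)$. So bounds are preserved. Applying this over relatively compact connected open subsets of $\Omega$, after dividing by a suitable polynomial, gives polynomial growth.

Now fix $y\in\R^m$ and a function $g$ in the unit ball of the norm dual to $\|\cdot\|_{r,T}$. The function
\[
\exp\Big(\sum_l(s_l-iy_l)^2\Big)\cdot\frac1T\int_{-T}^T\big(f(\bs+it\one),g(t)\big)\,dt
\]
is bounded on tubes over compact sets, and is $O(M_j(1+|y|)^c)$ on $\Re\bs=x_j$. By the three lines theorem, the logarithm of its supremum on $\Re\bs=x$ is convex in $x$. Evaluate at $\Im\bs=y$ and take the supremum over $g$.
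\end{proof}

We call $f$ \emph{$r$-small} on $\Omega$ if it is holomorphic on the tube over $\Omega$ and satisfies $\|f(\bs+it\one)\|_{r,T}\ll T^\eps(1+|\bs|)^{O(1)}$ there. Such a function has polynomial growth, by subharmonicity. If $\Omega$ is connected, then Lemma \ref{lem:tube} shows that $f$ is $r$-small on the convex hull.

\begin{lemma}\label{lem:taub}
Let $0<\sigma_*<1$ and $\mu\ge0$. Suppose that $D(s)$ is meromorphic and of polynomial growth on $\sigma\ge\sigma_*$, with finitely many poles, none on $\sigma=\sigma_*$. If $\int_{T\le|t|\le2T}|D(\sigma_*+it)|\,dt\ll T^{1+\mu+\eps}$, then
\[
|\Aut(G)|\,N(G,Y^{|G|/2};\Sigma)=\sum_{\rm poles}\Res\frac{D(s)Y^s}s+O\big(Y^{1-\frac{1-\sigma_*}{1+\mu}+\eps}\big).
\]
\end{lemma}

\begin{proof}
Bound $1_{[0,1]}$ above and below by smooth functions that agree with it outside $[1-1/T,1+1/T]$ and have $j$-th derivatives $O_j(T^j)$. Their Mellin transforms are $1/s+O(1/T)$ near the poles, and $O_j(|s|^{-1}(1+|s|/T)^{-j})$ on vertical lines. Moving the contour to $\sigma=\sigma_*$ leaves an error $O(Y^{1+\eps}/T+Y^{\sigma_*}T^{\mu+\eps})$. Take $T^{1+\mu}=Y^{1-\sigma_*}$.
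\end{proof}

\subsection{Meromorphic continuation}

For a subspace $A\subseteq V$ with $Q(A)=0$, put $\ell(A)=\max(2,(|A|-1)|W|)$. Let $\Omega(A,\theta)\subseteq\R^V$ be defined by
\[
\sigma_0>\tfrac12,\qquad\sigma_a>\theta\quad(a\in A\setminus0),\qquad e(u)\sigma_u>1\quad(u\notin A).
\]
For $\theta<1$ these regions all contain $(1,\infty)^V$, so any union of them is connected. Put
\[
D_U^*(\bs)=\zeta(s_0)^{1-|W|}D_U(\bs)\prod_{u\in C}\Big(\frac{s_u-1}{s_u+1}\Big)^{|W|}.
\]

\begin{proposition}\label{prop:cont}
The following statements hold for every subspace $U\subseteq V$.
\begin{enumerate}
\item $D_U^*$ is $2$-small on $\Omega(A,1-1/\ell(A))$.
\item If $\ell(A)\ge4$, and $\langle a,u\rangle\ne0$ for all $a\in A\setminus0$ and $u\notin A$, then $D_U^*$ is $1$-small on $\Omega(A,1-2/\ell(A))$.
\item Under $\mathrm L(\theta)$, the function $D_U^*$ is $1$-small on $\Omega(A,\theta)$.
\end{enumerate}
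In each case, the expansion of $D_U^*$ given by \eqref{eq:poisson} for $U=(A\cap U)\oplus B$ converges absolutely and locally uniformly.
\end{proposition}

\begin{proof}
By \eqref{eq:factor} it suffices to estimate, for $c>0$, the sum
\begin{equation}\label{eq:major}
\sum_{y,h}\rad(y)^{-1-2c}\prod_{a,\lambda}|L^*(s_a,\chi_{a,\lambda})|,
\end{equation}
where $h$ may ramify only in $S$ and at the divisors of $\rad(y)$. For $u\in B\setminus0$ and $\xi\in(A\cap U)^\vee$, let $n_{u,\xi}$ be the product of the primes outside $S$ at which $(y,h)$ sends the inertia generator to $(u,\xi)$. Then $\rad(y)=\prod n_{u,\xi}$. The pair $(y,h)$ is determined by these integers together with its restrictions to inertia at $S$. There are boundedly many choices for the latter, and we fix one. Part (3) is now immediate.

The character $\chi_{a,\lambda}$ depends only on those $n_{u,\xi}$ for which $\xi(a)+\lambda\langle a,u\rangle\ne0$. Their product is the prime-to-$S$ part of its conductor. Each variable therefore affects at most $r$ characters, where $r=\ell(A)$ in case (1) and $r=\ell(A)/2$ in case (2). Regard each factor $|L^*|$ as a function of the variables that affect it, equal to zero unless their product is squarefree and prime to $S$.

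Finner's inequality \cite{Fin} says that $\int\prod|f_i|\le\prod\|f_i\|_{L^r}$ on a product of probability spaces, provided that each coordinate affects at most $r$ of the $f_i$. Apply it with measures proportional to $n^{-1-2c}$. With the divisor bound, this shows that \eqref{eq:major} is $\ll\prod_{a,\lambda}M_{r,c}(s_a)^{1/r}$. There are at most $\ell(A)$ factors, and Lemma \ref{lem:moment} controls each of them in $\|\cdot\|_{2r,T}$. H\"older's inequality then controls the product in $\|\cdot\|_{2r/\ell(A),T}$, as required. In particular \eqref{eq:major} is locally integrable in $\bs$, which gives locally uniform convergence by subharmonicity.
\end{proof}

For $a\in C$, the number of conjugacy classes of $G$ above $a$ is $b_a=[W:\langle a,V\rangle]$. Hence $b(G)=|W|-1+\sum_{a\in C}b_a$.

\begin{lemma}\label{lem:order}
The function $D^\flat(\bs)=\zeta(s_0)^{1-|W|}D(\bs)\prod_{a\in C}(s_a-1)^{b_a}$ is holomorphic on the tube over the convex hull of the regions in Proposition \ref{prop:cont}.
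\end{lemma}

\begin{proof}
By Bochner's theorem it suffices to treat one region $\Omega(A,\theta)$. Expand every $D_U$ as in Proposition \ref{prop:cont}, and group the resulting terms of $D$ by the image $\bar y$ of $y$ in $\HH(V/A)$. Each group sums to the total weight of the surjections above $\bar y$, so it vanishes unless $\bar y$ is surjective. If $\bar y$ is surjective, then the nonempty fibres of $\lambda\mapsto\chi_{a,\lambda}$ have size $b_a$. Thus at most $b_a$ factors in \eqref{eq:factor} have a pole at $s_a=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Apply Proposition \ref{prop:cont}(1) to $A=0$ and to $A=\{0,a\}$ for each $a\in C$. In these cases $\ell(A)\le|W|$. Since $|C||W|<|G|$, averaging over $a$ shows that the convex hull contains $\sigma\one$ for every $\sigma>1-1/|G|$. For such $\sigma\ne1$ we also have $\|\zeta(\sigma+it)^{|W|-1}\|_{2,T}\ll T^\eps$, by Lemma \ref{lem:moment}. By Cauchy--Schwarz, Lemma \ref{lem:taub} applies with $\mu=0$. The only pole is at $s=1$, and it has order at most $b(G)$ by Lemma \ref{lem:order}. Finally, $P\ne0$ because $N(G,X)\gg Y$ by Kl\"uners and Malle \cite{KM}.
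\end{proof}

\section{The case of Heisenberg groups}\label{sec:heis}

Now let $G=\Heis_q$, so that $W=\F_q$, $V=\F_q^2$ and $Q(x,y)=xy$. Put $A_1=\F_q\oplus0$ and $A_2=0\oplus\F_q$. Then $C=(A_1\cup A_2)\setminus0$, and $b_a=1$ for all $a\in C$. From here on, $\widehat m_v$ refers to the decomposition $V=A_1\oplus A_2$.

\subsection{The error term}

\begin{proof}[Proof of Theorem \ref{thm:heis}(1) and (2)]
For $\theta\ge\frac12$, the convex hull of $\Omega(A_1,\theta)\cup\Omega(A_2,\theta)$ contains $\sigma\one$ whenever $\sigma>(1+\theta)/2$. By Lemma \ref{lem:order}, the pole of $D(s)$ at $s=1$ has order at most $3q-3$.

If $q=2$, we use Proposition \ref{prop:cont}(1), with $\theta=\frac12$, and the mean square of $\zeta$. Under $\mathrm L(\theta)$ we use Proposition \ref{prop:cont}(3). In both cases Lemma \ref{lem:taub} applies with $\mu=0$.

If $q\ge4$, then Proposition \ref{prop:cont}(2) applies to $A_1$ and $A_2$, with $\ell(A_i)=q(q-1)$. We may therefore take any $\sigma_*>1-\frac1{q(q-1)}$. The Weyl bound $\zeta(\sigma+it)\ll|t|^{(1-\sigma)/3+\eps}$, applied to $\zeta^{q-1}$, allows $\mu=\frac1{3q}$. Lemma \ref{lem:taub} gives the stated value of $\delta$.
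\end{proof}

\subsection{Positivity of the Brauer transforms}

For a bilinear form $b$ and a homomorphism $y$ with values in $\F_q$, let $h_b(y)=b(\,\cdot\,,y)$, which has values in $A_1^\vee$. Then $(x,h_b(y))_v=\exp(2\pi i\,\mathrm{inv}_v\,b(x\cup y))$. Put
\[
g_v(y)=\widehat m_v(h_b(y),y),\qquad\tau_v(b,\bs)=\frac1q\sum_{y\in\HH_v(\F_q)}g_v(y).
\]
Unwinding the definitions gives $\tau_v(b,\one)=\widehat\tau_v(b;\Sigma)$.

\begin{lemma}\label{lem:pos}
Suppose that $\Sigma$ imposes no condition and that $\bs=s\one$ with $s>0$ real. Then $\widehat m_v(h,y)\ge0$ for all $v$, $h$ and $y$, and $\widehat m_v(0,0)>0$. In particular, $\widehat\tau_v(b)>0$ for all $v$ and $b$.
\end{lemma}

\begin{proof}
Fix $y$. The condition for $\varphi=(x,y,z)$ to be a homomorphism is linear in $(x,z)$, so these $\varphi$ form a finite $\F_2$-vector space. Up to a positive factor, $\widehat m_v(h,y)$ is a Fourier coefficient of $H_v^{-s}$ on this space. We show that $H_v^{-s}$ is positive definite. This is clear for $v=\infty$.

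For $v=p$, all $\varphi$ factor through a finite Galois group with lower ramification groups $\Delta_i$. The conductor-discriminant formula gives
\[
\log_pH_p(\varphi)=2\sum_{i\ge0}\frac{|\Delta_i|}{|\Delta_0|}\Big(1-\frac1{|\varphi(\Delta_i)|}\Big),\qquad\text{where}\qquad
\frac1{|\varphi(\Delta_i)|}=\frac1{|\Delta_i|}\sum_{g\in\Delta_i}1_{\varphi(g)=1}.
\]
Each set $\{\varphi:\varphi(g)=1\}$ is empty or a subspace, so its indicator function is positive definite. Positive definite functions are closed under nonnegative linear combinations and under the exponential. Hence $H_p^{-s}$ is positive definite. Finally, $\widehat m_v(0,0)$ is a nonempty sum of positive weights.
\end{proof}

\subsection{The leading coefficient}

\begin{proof}[Proof of Theorem \ref{thm:heis}(3)]
Set $s_u=s_i$ for $u\in A_i\setminus0$, and $s_u=s_3$ when $Q(u)\ne0$. The coefficient that we seek is $D^\flat(\one)/(|\Aut(G)|(3q-4)!)$. For now fix real $s_0,s_3>1$, and put
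\[
D_b^\flat(s_1,s_2)=\zeta(s_0)^{1-q}(s_1-1)^{q-1}(s_2-1)^{q-1}\sum_{\substack{y\in\HH(\F_q)\\ \text{surjective}}}\prod_vg_v(y).
\]
The sum is a subseries of \eqref{eq:poisson}. By Proposition \ref{prop:cont} and the proof of Lemma \ref{lem:order}, $D_b^\flat$ is holomorphic for $\sigma_1>\theta$ and $\sigma_2>1$, for some $\theta<1$.

\emph{Step 1: the residue at $s_1=1$.} Let $\sigma_2>1$. Expand $D$ as in Lemma \ref{lem:order} with $A=A_1$, keeping only surjective $\bar y$. A term can have a pole of order $q-1$ at $s_1=1$ only if $U\supseteq A_1$, which forces $U=V$, and every $h(a)$ is a linear functional of $y$. The second condition says that $h=h_b(y)$ for a unique $b$. Hence $D^\flat=\sum_bD_b^\flat$ when $s_1=1$ and $\sigma_2>1$.

\emph{Step 2: the residue at $s_2=1$.} Let $\sigma_1>2$. By \eqref{eq:mp} there is a $c>0$ such that, for $p\notin S$,
\[
g_p(y)=\begin{cases}1+O(p^{-1-c})&\text{if $y$ is unramified},\\ p^{-s_2}+O(p^{-1-c})&\text{if $y$ is ramified}.\end{cases}
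\]
The error terms do not depend on $s_2$. Remove the surjectivity of $y$ by M\"obius inversion over subspaces $B\subseteq\F_q$, and apply Lemma \ref{lem:poisson} to $y\in\HH(B)$. The displayed main terms are invariant under unramified twists, so $\widehat g_p(h')\ll p^{-1-c}$ when $h'$ is ramified. As in \eqref{eq:factor}, we find that
\[
\sum_{y\in\HH(B)}\prod_vg_v(y)=\sum_{h'\in\HH(B^\vee)}\mathcal R'(h';\bs)\prod_{a\in B\setminus0}L(s_2,h'(a)),
\]
where $\mathcal R'$ is holomorphic and $O(\rad(h')^{-1-c/2})$ for $\sigma_2>\frac12$. By the convexity bound, the right side converges for $\sigma_2>1-c'$, for some $c'>0$. Bochner's theorem now makes $D_b^\flat$ holomorphic near every point with $\sigma_1>\theta$ and $s_2=1$. Only the term with $B=\F_q$ and $h'=0$ can have a pole of order $q-1$ at $s_2=1$. That term is $\prod_v\tau_v(b,\bs)$.

\emph{Step 3: the local factors.} Let $p\notin S$ and $\epsilon_p=\frac{p-1}2$. Let $(x_0,y_0)$ and $(x_1,y_1)$ be the images of inertia and Frobenius. The formula for the tame Hilbert symbol gives
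\[
(x,h_b(y))_p=(-1)^{b(x_0,y_1)+b(x_1,y_0)+\epsilon_pb(x_0,y_0)}.
\]
If $(x_0,y_0)\ne0$, then the condition in \eqref{eq:mp} says that $(x_1,y_1)=((\lambda+\epsilon_p)x_0,\lambda y_0)$ for some $\lambda\in\F_q$. The sign is then $(-1)^{b(\lambda x_0,y_0)+b(x_0,\lambda y_0)}$. Summing over $\lambda$ yields
\[
\tau_p(b,\bs)=1+(q-1)(p^{-s_0}+p^{-s_1}+p^{-s_2})+N_bp^{-3s_3/2}.
\]
So $\prod_v\tau_v(b,\bs)$ is $(\zeta(s_0)\zeta(s_1)\zeta(s_2))^{q-1}$ times a product that converges absolutely when all $\sigma_i>2/3$. The value of $D_b^\flat(s_1,1)$ found in Step 2 therefore continues to $s_1=1$. Using Step 1 and letting $s_0,s_3\to1$, we obtain
\[
D^\flat(\one)=\sum_b\widehat\tau_\infty(b)\prod_p(1-p^{-1})^{3q-3}\,\widehat\tau_p(b;\Sigma).
\]
The positivity statement follows from Lemma \ref{lem:pos}.
\end{proof}

\section{Computing the secondary term for $D_4$}\label{sec:D4}

From now on $q=2$, the event $\Sigma$ imposes no condition, and $\bs=s\one$.

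\subsection{Reduction to a double Dirichlet series}

We regard $\widehat m_v$ as a function of $(\chi,\chi')=(h,h+y)$. For odd $p$, formulas \eqref{eq:mp} and \eqref{eq:mhat} give
\[
\widehat m_p(\chi,\chi')=\begin{cases}
1+(1+\chi(p)+\chi'(p))p^{-s}&\text{if neither character is ramified},\\
p^{-s}+(\chi(p)+\chi'(p))p^{-3s/2}&\text{if exactly one is ramified},\\
0&\text{if both are ramified}.
\end{cases}
\]
For every prime $p$ and $\chi,\chi'\in\HH_p$, define $\rho_p(\chi,\chi')$ by
\begin{equation}\label{eq:rho}
\widehat m_p(\chi,\chi')=\zeta_p(s)\,\frac{L_p(s,\chi)}{\ff(\chi)^s}\,\frac{L_p(s,\chi')}{\ff(\chi')^s}\,\big(1+\rho_p(\chi,\chi')\big).
\end{equation}
For $\sigma>\frac12$, the function $\rho_p$ is holomorphic. In the three cases above it is $O(p^{-2\sigma})$, $O(p^{-\sigma/2})$ and $-1$ respectively.

Let $k$ denote an odd squarefree positive integer, and put $\mathcal E_k=\prod_{v\mid2k\infty}\HH_v$. Note that $|\mathcal E_k|\ll k^\eps$. For $\eta\in\mathcal E_k$, let $\ff(\eta)\le8k$ be the product of the local conductors, and put
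\[
Z_\eta(s,w)=\sum_{\substack{\chi\in\HH\\ \chi_v=\eta_v\text{ for }v\mid2k\infty}}L(s,\chi)\Big(\frac{\ff(\chi)}{\ff(\eta)}\Big)^{-w}.
\]
Insert \eqref{eq:rho} into \eqref{eq:poisson} and expand $\prod_{p>2}(1+\rho_p)$. For $\sigma>1$ this gives
\begin{equation}\label{eq:sieve}
D_V(s)=\zeta(s)\sum_k\sum_{\eta,\eta'\in\mathcal E_k}\beta(\eta,\eta';s)Z_\eta(s,s)Z_{\eta'}(s,s).
\end{equation}
The coefficients are holomorphic for $\sigma>\frac12$, where they satisfy
\[
\beta(\eta,\eta';s)=\frac{\widehat m_\infty(\eta,\eta')\,(1+\rho_2(\eta,\eta'))}{\ff(\eta)^s\,\ff(\eta')^s}\prod_{p\mid k}\rho_p(\eta,\eta')\ll k^{-3\sigma/2+\eps}.
\]

Let $\xi\in\HH$ be the character of conductor $\ff(\eta)$ that agrees with $\eta$ on inertia. The Dirichlet characters occurring in $Z_\eta$ are the products $\xi\cdot(\frac\cdot d)$ with $d\in\mathcal D_\eta$. Here $\mathcal D_\eta$ consists of the squarefree $d\ge1$ prime to $2k$ for which $(\frac{-1}d)$ and all $(\frac pd)$ with $p\mid2k$ take values prescribed by $\eta$. Thus
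\begin{equation}\label{eq:double}
Z_\eta(s,w)=\sum_{a\ge1}\sum_{d\in\mathcal D_\eta}\xi(a)\Big(\frac ad\Big)a^{-s}d^{-w}.
\end{equation}
Let $L_\infty(s,\eta_\infty)$ be the usual gamma factor. The functional equation of $L(s,\chi)$ gives
\begin{equation}\label{eq:FE}
Z_\eta(s,w)=\ff(\eta)^{1/2-s}\,\frac{L_\infty(1-s,\eta_\infty)}{L_\infty(s,\eta_\infty)}\,Z_\eta(1-s,w+s-\tfrac12).
\end{equation}

\subsection{Continuation on average}

The continuation of a single $Z_\eta$ is classical \cite{GH,DGH}. To sum \eqref{eq:sieve} we need bounds on average over $k$. Write $\sigma'=\Re w$. Inside the box $-1<\sigma<2$, $0<\sigma'<4$, define
\[
\Omega_1=\{\sigma>\tfrac12,\ \sigma'>1\},\quad\Omega_2=\{\sigma>1,\ \sigma'>\tfrac12\},\quad\Omega_3=\{\sigma<0,\ \sigma+\sigma'>1\},\quad\Omega_4=\{\sigma'>3\}.
\]
Their union is connected. Its convex hull contains $(\sigma,\sigma)$ for $\frac23<\sigma<2$, and $(\sigma,1)$ for $0<\sigma<2$. Put
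\[
Z_\eta^*(s,w)=\frac{(s-1)(w-1)(s+w-\frac32)}{(s+9)(w+9)(s+w+9)}Z_\eta(s,w),\qquad
\mathbf Z_K=\big(K^{-1/2}Z_\eta^*\big)_{K\le k<2K,\ \eta\in\mathcal E_k},
\]
and give $\mathbf Z_K$ the Euclidean norm.

\begin{lemma}\label{lem:Z}
Each $Z_\eta^*$ is holomorphic on the tube over this convex hull. Moreover,
\[
\|\mathbf Z_K(s+it,w+it)\|_{4,T}\ll(KT)^{\mu+\eps}(1+|s|+|w|)^{O(1)},
\]
with $\mu=0$ on $\Omega_1\cup\Omega_2$, and with $\mu=\max(0,\frac32-2\sigma)$ when $\frac23<\sigma=\sigma'<2$.
\end{lemma}

\begin{proof}
Let $c>0$ be arbitrarily small. For a given $k$, each $\chi\in\HH$ occurs in exactly one $Z_\eta$. It does so with $d=f/(f,k)$, where $f$ is the odd part of $\ff(\chi)$. Also $\sum_{k<2K}(f,k)^{1+2c}\ll K^{1+2c}f^c$. On $\Omega_1$, Cauchy--Schwarz therefore gives
\[
|\mathbf Z_K|^2\ll K^{2c}M_{2,c}(s).
\]

On $\Omega_2$ we first sum over $d$ in \eqref{eq:double}. The conditions on the symbols are detected by a signed average of $(\frac ed)$ over the positive and negative divisors $e$ of $2k$. Let $\psi_n\in\HH$ correspond to $\Q(\sqrt n)$. For $\sigma'>\frac12$, the product $\prod_{p\nmid2k}(1+(\frac{ae}p)p^{-w})$ is $L(w,\psi_{ae})$ times a holomorphic function of size $O((ak)^\eps)$. A given $e$ divides $2k$ for $O(K/|e|)$ values of $k<2K$. Hence
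\[
|\mathbf Z_K|^2\ll K^\eps\sum_{0<|e|\le4K}\sum_{a\ge1}\frac{|L^*(w,\psi_{ae})|^2}{|e|\,a^{1+2c}}\ll K^{2c+\eps}M_{2,c}(w).
\]
Lemma \ref{lem:moment} now gives holomorphy and the bound with $\mu=0$ on $\Omega_1\cup\Omega_2$.

The last majorant does not depend on $s$. Combining it with \eqref{eq:FE} and Stirling's formula gives holomorphy on $\Omega_3$, and the bound there with $\mu=\frac12-\sigma$. On $\Omega_4$ the series converges and has polynomial growth, by the convexity bound. So Lemma \ref{lem:tube} applies. For $\frac23<\sigma<\frac34$ we have
\[
(\sigma,\sigma)=(6\sigma-4)(\tfrac12,1)+(2-2\sigma)(1,\tfrac12)+(3-4\sigma)(0,1).
\]
Moving the three vertices slightly into $\Omega_1$, $\Omega_2$ and $\Omega_3$ gives $\mu=\frac12(3-4\sigma)$. For $\sigma>\frac34$ the point $(\sigma,\sigma)$ lies in the hull of $\Omega_1\cup\Omega_2$. One more application of Lemma \ref{lem:tube} covers a neighbourhood of $\sigma=\frac34$.
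\end{proof}

Away from the poles, the terms of \eqref{eq:sieve} with $K\le k<2K$ contribute
\begin{equation}\label{eq:block}
\ll K^{1-3\sigma/2+\eps}\,|\zeta(s)|\,|\mathbf Z_K(s,s)|^2.
\end{equation}
We have $1-\frac32\sigma+(3-4\sigma)<0$ for $\sigma>\frac8{11}$. By Lemma \ref{lem:Z} and subharmonicity, $D_V(s)$ is therefore meromorphic and of polynomial growth for $\sigma>\frac8{11}$, with poles at most at $1$ and $\frac34$.

If $U\ne V$, then $D_U$ is independent of $s_1$ or of $s_2$. Proposition \ref{prop:cont}(1) then shows that $D_U(s)$ is holomorphic for $\sigma>\frac23$ and $s\ne1$, and that
\begin{equation}\label{eq:proper}
\|D_U(\sigma+it)\|_{1,T}\ll T^\eps\qquad(\tfrac23<\sigma<1).
\end{equation}

\subsection{The pole at $3/4$}

For $\chi\in\HH_v$, with $\ff(\chi)=1$ when $v=\infty$, put
\[
\gamma_v(\chi)=\ff(\chi)^{-1/4}\frac{L_v(\frac14,\chi)}{L_v(\frac34,\chi)},\qquad
E_v=\frac14\sum_{\chi,\chi'\in\HH_v}\widehat m_v(\chi,\chi')\big|_{s=3/4}\,\gamma_v(\chi)\gamma_v(\chi').
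\]

\begin{proposition}\label{prop:pole}
We have $\lim_{s\to3/4}(s-\frac34)^2D(s)=24c_1$, where
\begin{equation}\label{eq:c1}
c_1=\frac{\zeta(\frac34)\zeta(\frac12)^2}{96}\,E_\infty\prod_p(1-p^{-1})^2(1-p^{-1/2})^2(1-p^{-3/4})E_p.
\end{equation}
The product converges absolutely, and $c_1<0$.
\end{proposition}

\begin{proof}
For $\sigma>1$, the sum over $d$ in \eqref{eq:double} has a pole at $w=1$ only if the prime-to-$2k$ part of $a$ is a square $a_1^2$. The elements of $\mathcal D_\eta$ prime to $a_1$ have density
\[
\frac12\prod_{p\mid2k}\frac12\prod_{p\mid2ka_1}(1-p^{-1})\prod_{p\nmid2ka_1}(1-p^{-2}).
\]
Summing over $a$ gives
\[
\Res_{w=1}Z_\eta(s,w)=\frac{\zeta(2s)}2\prod_{p\mid2k}\frac{(1-p^{-1})(1-p^{-2s})L_p(s,\eta_p)}2\prod_{p\nmid2k}(1-p^{-1})(1+p^{-1}-p^{-1-2s}).
\]
By analytic continuation this identity also holds at $s=\frac14$. Put
\[
\pi_p(\chi)=\tfrac12(1-p^{-1})(1-p^{-1/2})L_p(\tfrac14,\chi)/\ff(\chi).
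\]
At $s=\frac14$, the factor at $p\nmid2k$ above equals $\sum_{\chi\in\HH_p}\pi_p(\chi)$. By \eqref{eq:FE}, $Z_\eta(s,s)$ is a multiple of $Z_\eta(1-s,2s-\frac12)$, and we get
\[
\ff(\eta)^{-3/4}\Res_{s=3/4}Z_\eta(s,s)=\frac{\zeta(\frac12)}2\cdot\frac{\gamma_\infty(\eta_\infty)}2\prod_{p\mid2k}\pi_p(\eta_p)\prod_{p\nmid2k}\sum_{\chi\in\HH_p}\pi_p(\chi).
\]
Substitute this in \eqref{eq:sieve}. The sum over $k$ factors, and the limit equals
\[
\frac{\zeta(\frac34)\zeta(\frac12)^2}4\,E_\infty\prod_p\sum_{\chi,\chi'\in\HH_p}(1+\rho_p(\chi,\chi'))\pi_p(\chi)\pi_p(\chi').
\]
The factor at $p$ is $1+O(p^{-11/8})$, and by \eqref{eq:rho} it is the factor in \eqref{eq:c1}. All $\gamma_v(\chi)$ are positive, so Lemma \ref{lem:pos} shows that every $E_v$ is positive. Since $\zeta$ is negative on $(0,1)$, we conclude that $c_1<0$.
\end{proof}

\subsection{The sharp cutoff}

On the line $\sigma=\frac34-\delta$, Lemma \ref{lem:Z} allows $\mu=4\delta$ in Lemma \ref{lem:taub}. The resulting error is $O(Y^{3/4+\eps})$, which just fails to isolate the secondary term. The following estimate closes the gap.

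\begin{proposition}\label{prop:key}
There is an absolute constant $0<\kappa<1/200$ with the following property. If $0<\delta\le\kappa$, $k\le T^\kappa$ and $\eta\in\mathcal E_k$, then
\[
\int_{T\le|t|\le2T}\big|Z_\eta(\tfrac34-\delta+it,\tfrac34-\delta+it)\big|^3\,dt\ll T^{1+\eps}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:D4}]
Take $\delta=\kappa/100$ and $\sigma_*=\frac34-\delta$. We bound the mean of $|D_V(\sigma_*+it)|$ over $T\le|t|\le2T$. By Lemma \ref{lem:moment}, $\|\zeta(\sigma_*+it)\|_{4,T}\ll T^\eps$. Since $\frac32\sigma_*>1$, Proposition \ref{prop:key} and H\"older's inequality show that the terms of \eqref{eq:sieve} with $k\le T^\kappa$ contribute $O(T^\eps)$. By \eqref{eq:block} and Lemma \ref{lem:Z}, the other terms contribute
\[
\ll\sum_{K=2^j\ge T^\kappa/2}K^{-1/8+3\delta/2}(KT)^{4\delta+\eps}\ll1.
\]
In view of \eqref{eq:proper}, Lemma \ref{lem:taub} applies with $\mu=0$. The pole at $s=1$ is triple by Theorem \ref{thm:heis}. Since $|\Aut(D_4)|=8$ and $Y=X^{1/4}$, Proposition \ref{prop:pole} shows that the coefficient of $X^{3/16}\log X$ is $\frac18\cdot\frac43\cdot\frac14\cdot24c_1=c_1$.
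\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

We may assume that $T$ is large. In this section $f\lesssim g$ means $f\ll T^{O(\kappa)}g$, where the constant in the exponent is absolute. The coefficients of \eqref{eq:double} have the form
\[
c(a,d)=\varrho(a,d)\mu^2(d)\Big(\frac ad\Big).
\]
Here $\mu$ is the M\"obius function. The function $\varrho$ takes values in $\{0,\pm1\}$, vanishes for even $d$, and has period $8k\lesssim1$ in each variable. For a fixed smooth real function $\omega$ supported in $[\frac12,2]$, put
\[
P(t)=\sum_{a,d}c(a,d)\,\omega(a/N_1)\,\omega(d/N_2)\,(ad)^{-it}.
\]
Polynomials of this kind were estimated with the large sieve by Blomer \cite{Blo}.

\subsection{The critical range}

When $N_1$ and $N_2$ are both close to $T$, the large sieve and the mean value theorem each give only $\int_{-3T}^{3T}|P|^2\lesssim T^4$. We save a power by shifting $(a,d)$ almost along the hyperbola on which $ad$ is constant.

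\begin{lemma}\label{lem:shift}
If $N_1,N_2=T^{1+O(\kappa)}$, then $\int_{-3T}^{3T}|P(t)|^2\,dt\lesssim T^{4-1/300}$.
\end{lemma}

\begin{proof}
Put $L=T^{1/300}$. Choose a Schwartz function $\Phi\ge0$ with $\Phi\ge1$ on $[-3,3]$, such that $\widehat\Phi(y)=\int\Phi(t)e^{-ity}\,dt$ has compact support. Then
\[
\int|P(t)|^2\Phi(t/T)\,dt=T^2\sum_{a,d}c(a,d)\Psi(a,d),\qquad\Psi(a,d)=\omega(a/N_1)\omega(d/N_2)\mathcal K(ad),
\]
where
\[
\mathcal K(x)=\frac1T\sum_{a',d'}c(a',d')\omega(a'/N_1)\omega(d'/N_2)\widehat\Phi\Big(T\log\frac x{a'd'}\Big).
\]
For $x\asymp N_1N_2$, only pairs with $a'd'=x+O(x/T)$ contribute, and there are $\lesssim T$ of them. Hence $\mathcal K\lesssim1$ and $\mathcal K'\lesssim1/T$.

We must show that $\sum c\,\Psi\lesssim T^2/L$. Write $\mu^2(d)=\sum_{l^2\mid d}\mu(l)$. The terms with $l>L$ contribute $\lesssim T^2/L$. For each $l\le L$ we absorb the condition $l^2\mid d$ into $\varrho$, which then has an even period $M\lesssim L^2$. It remains to prove that
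\begin{equation}\label{eq:goal}
\sum_{a,d}\varrho(a,d)\Psi(a,d)\Big(\frac ad\Big)\lesssim\frac{T^2}{L^2}.
\end{equation}

\emph{Step 1: shifting.} The Farey dissection of order $\lfloor L^8\rfloor$ divides $[0,\infty)$ into intervals $\mathfrak a$. Each has a fraction $u/v$ with $1\le v\le L^8$ and $|vx-u|\le L^{-8}$ for $x\in\mathfrak a$. Let $\mathcal S_{\mathfrak a}$ be the set of integer points $(a,d)\in[\frac12N_1,2N_1]\times[\frac12N_2,2N_2]$ with $d$ odd and $a/d\in\mathfrak a$. There are $\lesssim L^{16}$ nonempty sets $\mathcal S_{\mathfrak a}$.

Let $1\le j\le J:=\lfloor L^4\rfloor$, and translate $\mathcal S_{\mathfrak a}$ by $(jMu,-jMv)$, a vector of length $\lesssim L^{14}$. This preserves $\varrho$. It changes $ad$ by
\[
jM(ud-va)-j^2M^2uv\lesssim T/L^2+L^{28},
\]
so it changes $\Psi$ by $\lesssim L^{-2}$. The set $\mathcal S_{\mathfrak a}$ and its translate differ in $\lesssim TL^{14}$ points, which makes $\lesssim TL^{30}$ points in total. Averaging over $j$, we see that the left side of \eqref{eq:goal} is
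\[
\lesssim\frac{T^2}{L^2}+\sum_{\mathfrak a}\sum_{(a,d)\in\mathcal S_{\mathfrak a}}\Big|\frac1J\sum_{j\le J}\Big(\frac{a+jMu}{d-jMv}\Big)\Big|.
\]
By Cauchy--Schwarz, it suffices to show that the corresponding sum of squares is $\lesssim T^2/L^4$. On expanding the squares, the diagonal terms $j=j'$ contribute $\lesssim T^2/J$, which is acceptable.

\emph{Step 2: the off-diagonal terms.} Fix $\mathfrak a$, $j\ne j'$ and $d$. Put $d_1=d-jMv$, $d_2=d-j'Mv$ and $\Delta=|j-j'|Mv\lesssim L^{14}$. We must bound
\begin{equation}\label{eq:off}
\sum_a\Big(\frac{a+jMu}{d_1}\Big)\Big(\frac{a+j'Mu}{d_2}\Big),
\end{equation}
where $a$ runs over an interval of length $\lesssim T$. Let $d_i'$ be the largest divisor of $d_i$ prime to $\Delta$, so that $(d_1',d_2')=1$. On a residue class $a=a_0+\Delta n$, the symbols to the moduli $d_i/d_i'$ are constant. By the Chinese remainder theorem, the summand is therefore a constant in $\{0,\pm1\}$ times $\big(\frac{n+n_0}{d_1'd_2'}\big)$, for some integer $n_0$.

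Burgess's bound with $r=2$ \cite[Thm.\ 2]{Bur} says that a nonprincipal character to any modulus $m$ has sum $O(N^{1/2}m^{3/16+\eps})$ over any $N$ consecutive integers. If $d_1'$ is not a square, it follows that \eqref{eq:off} is $\lesssim L^{14}T^{7/8}$. If $d_1'$ is a square, then $d_1$ is a square times a divisor of $\Delta$. This happens for $\lesssim T^{1/2}$ values of $d$, and for these we use the trivial bound. Altogether the off-diagonal terms contribute
\[
\lesssim L^{16}\big(T\cdot L^{14}T^{7/8}+T^{3/2}\big)\lesssim T^2/L^4,
\]
because $L^{34}\le T^{1/8}$.
\end{proof}

\subsection{The other ranges}

Write $\|\cdot\|_r$ for the $L^r$ norm on $T/2\le|t|\le3T$ with measure $dt/T$. We have $|Z_\eta^*|\le k^{1/2}|\mathbf Z_k|$ and $k\le T^\kappa$. Lemma \ref{lem:Z} therefore gives
\begin{equation}\label{eq:single}
\|Z_\eta^*(s+it,w+it)\|_4\ll(1+|s|+|w|)^{O(1)}\cdot\begin{cases}T^{2\kappa/3}&\text{on }\Omega_1\cup\Omega_2,\\ T^{1/6}&\text{if }\sigma=\sigma'=\frac23+\kappa.\end{cases}
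\end{equation}

\begin{lemma}\label{lem:P}
Let $\kappa$ be sufficiently small. If $N_1,N_2\ge1$ and $R:=N_1N_2\le8T^{2+60\kappa}$, then $\|P\|_3\ll R^{3/4-\kappa}$.
\end{lemma}

\begin{proof}
If $R\le T^{1/2}$, then the mean value theorem applied to $P^2$ gives $\|P\|_4\ll R^{1/2+\eps}$. So suppose that $R>T^{1/2}$. As $R\le T^3$, it suffices to prove that $\|P\|_3\ll R^{3/4}T^{-4\kappa}$.

By Mellin inversion,
\[
P(t)=\frac1{(2\pi i)^2}\iint Z_\eta(s+it,w+it)N_1^sN_2^w\,\widetilde\omega(s)\widetilde\omega(w)\,ds\,dw.
\]
Move the real parts from $(1+\eps,1+\eps)$ to either $(\frac12+\eps,1+\eps)$ or $(1+\eps,\frac12+\eps)$. Any residue carries the factor $\widetilde\omega(1-it)$, and is negligible because $|t|\asymp T$. By \eqref{eq:single},
\begin{equation}\label{eq:L4}
\|P\|_4\ll T^\kappa R^{3/4}\min(N_1/N_2,N_2/N_1)^{1/4}.
\end{equation}
This suffices unless $T^{-20\kappa}<N_1/N_2<T^{20\kappa}$.

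In that case we use $\|P\|_3\le\|P\|_2^{1/3}\|P\|_4^{2/3}$. By \eqref{eq:L4}, it is enough to show that $\|P\|_2\ll R^{3/4}T^{-14\kappa}$. The mean value theorem gives $\|P\|_2\ll T^\eps(R^{1/2}+RT^{-1/2})$, which settles the case $R\le T^{2-60\kappa}$. In the remaining case $N_1,N_2=T^{1+O(\kappa)}$, and Lemma \ref{lem:shift} gives $\|P\|_2\lesssim R^{3/4}T^{-1/600}$. This is enough when $\kappa$ is small.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\omega_0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $N=T^{2+60\kappa}$ and $s=\frac34-\delta+it$, where $T\le|t|\le2T$. Then
\[
\mathcal T(s):=\sum_{a,d}\frac{c(a,d)}{(ad)^s}\,\omega_0\Big(\frac{ad}N\Big)=\frac1{2\pi i}\int_{(1)}Z_\eta(s+z,s+z)N^z\widetilde\omega_0(z)\,dz.
\]
Move the contour to $\Re(s+z)=\frac23+\kappa$. The pole at $z=0$ contributes $Z_\eta(s,s)$. The poles at $z=1-s$ and $z=\frac34-s$ contribute $O(1)$, by Lemma \ref{lem:Z} and the rapid decay of $\widetilde\omega_0$. By \eqref{eq:single}, the new integral has $L^4$ norm
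\[
\ll N^{-1/12+2\kappa}T^{1/6}=T^{-\kappa+120\kappa^2}\le1.
\]

It remains to bound $\mathcal T$ in $L^3$. Split $a$ and $d$ into dyadic ranges $N_1$ and $N_2$ using the function $\omega_0(x)-\omega_0(2x)$. Only $O(\log^2T)$ pairs occur, and all satisfy $N_1N_2\le8N$. Remove the factor $\omega_0(ad/N)$ by Mellin inversion on $\Re z=\eps$; the part with $|\Im z|>T/2$ is negligible. By Minkowski's inequality, the $L^3$ norm of $\mathcal T$ on $T\le|t|\le2T$ is
\[
\ll1+N^\eps\sum_{N_1,N_2}(N_1N_2)^{-3/4+\delta}\|P\|_3,
\]
where $P$ is formed with $\omega(x)=x^{-3/4+\delta-\eps}(\omega_0(x)-\omega_0(2x))$. Since $\delta\le\kappa$, Lemma \ref{lem:P} shows that this is $O(N^\eps\log^2T)$.
\end{proof}

\end{document}
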